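\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\epsilon}

\title{Nematic order throughout the conjectured regime in the Heilmann--Lieb model with lateral attraction in dimensions $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dimers on $\Z^d$ with chemical potential $\mu$ and a lateral attraction $b>0$, which for $d=2$ and $d=3$ are Models~II and~V of Heilmann--Lieb (1979).
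Liquid-crystalline order is expected at low temperature whenever $\mu+2(d-1)b>0$, and He (2026) proved nematic order when, in addition, $\mu<(4d-6)b$.
We remove this restriction in every dimension $d\ge3$, which settles the conjecture for Model~V.
For $d=2$ we raise the bound from $\mu<2b$ to $\mu<5b/2$ and leave larger $\mu$ open.
The main step shows that, after averaging over the positions of the misaligned dimers, the attraction can be absorbed into a random reconnection of the paths along which two independent samples disagree.
This gives uniqueness and exponential decay of correlations in each oriented phase.
\end{abstract}

\section{Introduction}

The molecules of a nematic liquid crystal share an axis but do not form a lattice.
In a lattice model, a Peierls argument often gives the first property.
The second is harder, because it is a uniqueness statement at low temperature.
Heilmann--Lieb~\cite{HL79} introduced five models, proved orientational order in each, and conjectured that none has complete translational order.
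Their Model~I and a variant of it were treated in restricted ranges of parameters by Alberici~\cite{Alb}, Jauslin--Lieb~\cite{JL} and He~\cite{HeI}.
Model~III was recently settled by He~\cite{HeIII}.

This paper concerns Models~II and~V and their extension to $\Z^d$, in which parallel dimers attract each other sideways.
The conjectured range is $\mu+2(d-1)b>0$.
The closest earlier work is that of He~\cite{He}, who proved nematic order under the further assumption $\mu<(4d-6)b$ and asked what happens without it.
We show that for $d\ge3$ nematic order holds in the entire range.
For $d=2$ we pass the threshold of~\cite{He} but reach only $\mu<5b/2$, so the conjecture for Model~II remains open when $\mu\ge 5b/2$.

The threshold marks a change of mechanism.
Among aligned dimers, a lone vacancy has weight $\eps=e^{-\beta[\mu+4(d-1)b]/2}$ and a lone misaligned dimer has weight $\kappa=e^{-\beta(4d-5)b}$.
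Two independent samples disagree along paths, which end at vacancies and change column at misaligned dimers.
If $\mu<(4d-6)b$, then $\eps\gg\kappa$, and a typical path ends before it leaves its column.
For large $\mu$, the ratio $\eps/\kappa$ is an arbitrarily high power of $e^{-\beta}$.
A long path can then meet many places where the attraction ties it to another path, and these ties cannot be dismissed as rare.

We therefore eliminate the ties instead of estimating them.
The weight of a small group of interacting defects is a \emph{signed} combination of ways to reconnect the paths through it.
Each reconnection can also be produced by misaligned dimers that are too far apart to interact, and the entropy of their positions outweighs the negative terms.
This yields a positive representation in which clusters are paths, apart from branch points whose density is below any prescribed power of $e^{-\beta}$.
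The few vacancies then suffice to cut the clusters.
Some reconnections require two paths to pass around each other, and this is where $d\ge3$ is used.

Several ideas come from elsewhere.
Cluster swapping is due to Sheffield~\cite{She} and was applied to these models in~\cite{He}.
Without attraction there is no phase transition~\cite{HL72}, a fact that van den Berg~\cite{vdB} reproved by cutting disagreement paths.
Writing a two-sample weight as a positive combination of pairings is a version of McQuillan's \emph{windability}~\cite{McQ}; see also~\cite{CLL}.
Our auxiliary variables are in the spirit of Edwards--Sokal~\cite{ES}, and the first identity in~\eqref{eq:brauer} is familiar from loop representations of quantum spin systems~\cite{Uel}.
The infinite-volume chessboard estimate is due to Hadas--Peled~\cite{HP}, and its use on a shifted grid follows~\cite{He}.

\paragraph{Model and main results}

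Let $\V$ be the set of edges of $\Z^d$, each identified with its midpoint.
A \textbf{configuration} $\sigma$ is a set of pairwise disjoint edges, called dimers, and we also write $\sigma$ for its indicator function.
An edge is a \textbf{link} if its endpoints are covered by two parallel dimers perpendicular to it.
We study the Gibbs measures, at inverse temperature $\beta$, of the formal Hamiltonian
\begin{equation}\label{eq:H}
H(\sigma)=-\mu|\sigma|-b\,\#\{\text{links of }\sigma\}.
\end{equation}
A measure is \textbf{periodic} if it is invariant under a full-rank sublattice of $\Z^d$.

\begin{theorem}[Nematic order]\label{thm:main}
Fix $d\ge2$, $b>0$ and $\mu>-2(d-1)b$.
If $d=2$, assume also that $\mu<5b/2$.
There are $\beta_0,C,c>0$ such that, for every $\beta\ge\beta_0$, there is a Gibbs measure $\P_{x_1}$ with the following properties.
\begin{enumerate}
\item\label{it:inv} $\P_{x_1}$ is $\Z^d$-invariant and extremal.
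\item\label{it:dens} As $\beta\to\infty$, the probability $\P_{x_1}(\sigma(e)=1)$ tends to $1/2$ if $e$ is parallel to the $x_1$-axis, and to $0$ otherwise.
\item\label{it:cov} There are finite lengths $\ell_\parallel,\ell_\perp$ such that, if $f,g$ take values in $[-1,1]$ and depend only on the edges in a finite set $A$ and in an arbitrary set $B$, respectively, then
\[
|\Cov_{\P_{x_1}}(f,g)|\le C\sum_{u\in A}\sup_{v\in B}\exp\Big\{-c\Big[\frac{|u_1-v_1|}{\ell_\parallel}+\sum_{i=2}^d\frac{|u_i-v_i|}{\ell_\perp}\Big]\Big\}.
\]
\item\label{it:all} The periodic Gibbs measures are exactly the convex combinations of the $d$ images $\P_{x_1},\dots,\P_{x_d}$ of $\P_{x_1}$ under cyclic permutations of the coordinates.
\end{enumerate}
If $\mu\ge(4d-6)b$, one may take $\ell_\parallel=\beta^5e^{\beta(\mu+b)}$ and $\ell_\perp=\beta^5e^{\beta[\mu-(4d-6)b]}$.
In that case, the probability that a given vertex is not covered by an $x_1$-oriented dimer lies between $ce^{-\beta(4d-5)b}$ and $Ce^{-\beta(4d-5)b}$.
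\end{theorem}

For $\mu<(4d-6)b$, Items~\ref{it:inv}--\ref{it:all} are contained in~\cite[Theorem~1.1]{He}, with $\ell_\parallel=1/\eps$ and $\ell_\perp=1$.
We prove the theorem for $\mu\ge(4d-6)b$.

\paragraph{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and recalls the chessboard estimate.
Section~\ref{sec:columns} describes two samples column by column and proves the combinatorial lemmas on reconnections.
Section~\ref{sec:orient} identifies the oriented phases and bounds the frequency of defects in them.
Section~\ref{sec:trans} builds the clusters, proves that they are finite, and deduces uniqueness and decay of correlations.
Section~\ref{sec:micro} gives the dimer densities.

\section{Preliminaries}\label{sec:prelim}

Rescaling $\beta$ and $\mu$, we set $b=1$.
From now on $\mu\ge4d-6$, with $\mu<5/2$ if $d=2$, and $\beta$ is large.
The constants $C,c>0$ do not depend on $\beta$ and may change from line to line.
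Put
\[
t=e^{-\beta},\qquad \kappa=t^{4d-5},\qquad \rho=t^{(\mu-4d+6)/2}\le1,\qquad \eps=\kappa\rho .
\]

\subsection{Basic definitions}

Write vertices as $(x,y)\in\Z\times\Z^{d-1}$.
Fixing $y$ gives a \textbf{column} and fixing $x$ gives a \textbf{layer}; we think of $x$ as time.
Edges along columns are \textbf{aligned}, and all others are \textbf{misaligned}.
A vertex is even or odd according to its coordinate sum.
Distances and diameters are in the sup-norm, and connectedness refers to nearest neighbors unless stated otherwise.

The \textbf{label} of a vertex is $i$ if it is covered by a dimer parallel to the $x_i$-axis, and $0$ if it is a \textbf{vacancy}, that is, uncovered.
A \textbf{defect} is a vertex whose label is not $1$, and an \textbf{island} is a connected component of defects.
An island is \textbf{simple} if it consists of one vacancy or of one misaligned dimer.
The \textbf{anchor} of a finite set of vertices is its lexicographically first element.

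\subsection{The Hamiltonian}

A \textbf{unit} is either a vertex or a pair $(e,i)$ in which $1\le i\le d$ and the edge $e$ is not parallel to the $x_i$-axis.
A vertex has cost $h=\mu/2+d-1\ge3d-4$ and is \textbf{excited} if it is a vacancy.
A pair $(e,i)$ has cost $1/2$ and is excited if exactly one endpoint of $e$ has label $i$.
On a torus, the excited pairs have total cost $2(d-1)|\sigma|-\#\{\text{links}\}$.
Hence~\eqref{eq:H} equals the total cost of the excited units, up to a constant.
We use this normalization, which is that of~\cite[Section~2.2]{He}.

Every excited unit meets exactly one island.
The \textbf{weight} of a finite island is $t^E$, where $E$ is the total cost of the excited units that meet it.

\begin{lemma}\label{lem:energy}
A finite island with $j$ vacancies has weight $\kappa\rho^j$ if it is simple, and weight at most $\kappa t\rho^j$ otherwise.
\end{lemma}

\begin{proof}
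Since $\rho=t^{h-(3d-4)}$, it suffices to take $h=3d-4$ and to show that $E=4d-5$ for simple islands and $E\ge4d-4$ for the others.
Let $J$ be the island and $J_i$ its set of vertices with label $i$.
Let $\#_k(S)$ be the number of lines in direction $k$ that meet $S$.
Each such line enters and leaves a finite set $S$, so
\[
E\ge jh+\sum_{k\ge2}\#_k(J)+\sum_{i\ge2}\sum_{k\ne i}\#_k(J_i).
\]
For simple islands this is an equality, and the right side is $4d-5$.
Two vacancies give $E\ge2h+d-1\ge4d-4$.
If $J$ contains a misaligned dimer, that dimer alone contributes $4d-5$.
A vacancy then adds $h\ge2$, and a second dimer increases at least one of the line counts.
\end{proof}

\subsection{Reflection positivity and the chessboard estimate}

Let $\Lambda$ be a rectangular box of vertices.
Repeated reflections in the hyperplanes that bisect the edges leaving $\Lambda$ produce a tiling of $\Z^d$.
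For an event $E$ determined by the labels in $\Lambda$, let $P_n(E)$ be the probability, on the torus of side $n!$, that the reflected copy of $E$ occurs in every tile.
Set $\|E\|_\Lambda=\limsup_nP_n(E)^{|\Lambda|/(n!)^d}$.
The model is reflection-positive in these hyperplanes~\cite{HL79}, which has the following consequence for all $\mu$.

\begin{proposition}[{\cite[Proposition~2.2]{He}, after~\cite[Proposition~3.8]{HP}}]\label{prop:chess}
Let $\P$ be a periodic Gibbs measure and let $E_1,\dots,E_k$ be events determined by the labels in $\Lambda$.
The $\P$-probability that their reflected copies occur in $k$ given distinct tiles is at most $\prod_i\|E_i\|_\Lambda$.
\end{proposition}

\section{The system of one-dimensional columns}\label{sec:columns}

\subsection{Strands and letters}

The \textbf{skeleton} of a pair of configurations $(\sigma,\sigma')$ is $\xi=\sigma+\sigma'$.
The edges with $\xi=1$ form disjoint paths and cycles, which we call \textbf{strands}.
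Direct the edges of $\sigma\setminus\sigma'$ from even to odd vertices, and those of $\sigma'\setminus\sigma$ from odd to even vertices.
Every $\xi:\V\to\{0,1,2\}$ whose sum around each vertex is at most $2$ is a skeleton, and the pairs with this skeleton correspond bijectively to the ways of directing its strands.
Exchanging $\sigma$ and $\sigma'$ reverses all directions.

A defect of the pair is a defect of $\sigma$ or of $\sigma'$, and an \textbf{atom} is a connected component of such defects.
An atom is a \textbf{letter} if it contains just one island, counting those of both configurations, and that island is simple.
Otherwise it is \textbf{complex}.
These notions depend only on $\xi$, as does the number $j$ of vacancies in an atom, counted in both configurations.
The weight of a finite atom is the product of the weights of its islands.
By Lemma~\ref{lem:energy},
\begin{equation}\label{eq:atom}
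\text{a letter has weight }\kappa\rho^j,\qquad\text{a complex atom has weight at most }\kappa t\rho^j.
\end{equation}
The weight of a letter does not depend on the directions of the strands, but that of a complex atom may.

The \textbf{state} of an aligned edge $e=\{v,v+\mathbf e_1\}$ is $\xi(e)$ if $v$ is even and $2-\xi(e)$ if $v$ is odd.
A column carries a strand where its state is $1$, and we call it \textbf{free} where its state is $0$ or $2$.
Along a column, the state changes at $v$ by the number of configurations in which $v$ is a defect, downwards if $v$ is even and upwards if $v$ is odd.
So there are two kinds of letters.
A vacancy changes the state of one column by $\pm1$.
A misaligned dimer is a \textbf{hop}: it lowers the state of one column by $1$ and raises that of a neighboring column by $1$.

A \textbf{word} is a sequence of such operations that keeps all states in $\{0,1,2\}$.
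Each operation can be carried out in every second layer.
Placing the letters of a word in order, in nonadjacent layers of the correct parity, gives a skeleton without complex atoms.
The way its strands connect depends only on the order of the letters along each column.

\subsection{Elementary reconnections}

Let $V$ be a finite set of vertices that no misaligned dimer leaves.
Its \textbf{legs} are the aligned edges with exactly one endpoint in $V$.
Let $\cD$ be the set of legs with $\xi=1$.
For $e\in\cD$, put $s_e=1$ if $e$ is directed out of $V$, and $s_e=-1$ otherwise.
A \textbf{pairing} $\pi$ is a partition of $\cD$ into pairs and singletons.
Write
\[
\chi_{ae}(s)=\mathbf 1_{s_a=-s_e},\qquad \chi_\pi=\prod_{\{a,e\}\in\pi}\chi_{ae}.
\]
The strands in $V$ induce a pairing $\pi$, whose singletons are the legs that lead to a vacancy.
The possible sign vectors $s$ are those with $\chi_\pi(s)=1$.

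\begin{lemma}\label{lem:span}
Let $\pi$ have at most $j$ singletons, and let $W:\{\pm1\}^{\cD}\to\mathbb R$ satisfy $W(-s)=W(s)$ and $W=W\chi_\pi$.
Then $W=\sum_{\pi'}\alpha_{\pi'}\chi_{\pi'}$, where each $\pi'$ has at most $j$ singletons and $\sum|\alpha_{\pi'}|\le4^{|\cD|}\max|W|$.
\end{lemma}

\begin{proof}
The function $W$ is a combination of at most $2^{|\cD|}$ monomials of even degree, with coefficients bounded by $\max|W|$.
For distinct legs $a,a',e,e'$, one checks that
\begin{equation}\label{eq:brauer}
\begin{aligned}
s_as_e\chi_{aa'}\chi_{ee'}&=\chi_{ae'}\chi_{a'e}-\chi_{ae}\chi_{a'e'},&\qquad s_as_e\chi_{ae}&=-\chi_{ae},\\
s_as_e\chi_{aa'}&=\chi_{a'e}-\chi_{ae},& s_as_e&=1-2\chi_{ae}.
\end{aligned}
\end{equation}
Thus $s_as_e\chi_\pi$ is a combination of pairings with no more singletons than $\pi$, and the absolute values of its coefficients sum to at most $3$.
Apply this at most $|\cD|/2$ times to each monomial in $W\chi_\pi$.
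\end{proof}

The next lemma produces any pairing from letters, given two free columns to make room.

\begin{lemma}\label{lem:realize}
Let $d\ge3$ and $r\ge K+2$, and let $Q\subset\Z^{d-1}$ be a cube of radius $2r$.
Let $Y$ be a connected set of at most $K$ columns within distance $K$ of its center.
Let $\psi^-,\psi^+\in\{0,1,2\}^Q$ agree off $Y$ and have at least two free columns off $Y$.
Let $\pi$ be a pairing of the incoming legs $\{y\in Y:\psi^-_y=1\}$ together with the outgoing legs $\{y\in Y:\psi^+_y=1\}$.
Suppose that $\pi$ has at most $j$ singletons and that $\Delta=\sum_y(\psi_y^+-\psi_y^-)$ satisfies $|\Delta|\le j$.

Then some word on $Q$, with at most $C(K)r$ letters of which at most $j$ are vacancies, leads from $\psi^-$ to $\psi^+$, induces $\pi$, and joins each incoming strand off $Y$ to the outgoing strand in the same column.
\end{lemma}

\begin{proof}
Regard the content of a column as a token: a $0$, a $2$, or a particular strand.
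Two neighboring tokens can be exchanged if one of them is free.
Exchanging a strand with a $0$ or a $2$ takes one hop.
Exchanging a $0$ with a $2$ takes the two hops $(0,2)\to(1,1)\to(2,0)$, which create only a closed strand.

To exchange two strands in neighboring columns $y,y'\in Y$, complete these columns to a unit square $y,y',u',u$.
This is possible because $d-1\ge2$.
Bring one free token to $u$ along a path in $Q\setminus\{y,y'\}$, and another to $u'$ along a path in $Q\setminus\{y,y',u\}$.
Both paths can be chosen of length $O(r)$.
Now exchange along $yu$, $uu'$, $yy'$, $y'u'$, $uu'$, in this order.
Each step involves a free token, and the net effect is to transpose the tokens at $y$ and $y'$.
Finally, undo the moves that fetched the free tokens.
Since $Y$ is connected, every permutation of its tokens can thus be carried out with $C(K)r$ hops, leaving all other tokens in place.

Start from $\psi^-$.
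For each pair of $\pi$ made of two incoming legs, bring the two strands to neighboring columns of $Y$ and join them by a hop $(1,1)\to(0,2)$.
End each incoming singleton by a vacancy.
Do the same backwards in time from $\psi^+$.
We reach two intermediate state vectors that have equally many strands in $Y$, and hence equally many free columns there.

Let $k$ be the number of singletons, so that $k\equiv\Delta\pmod2$.
Each of the $k$ vacancies can be chosen to raise or to lower the total state.
If $|\Delta|\le k$, choose these changes to sum to $\Delta$.
Otherwise, give them all the sign of $\Delta$, and convert $(|\Delta|-k)/2$ free columns of $Y$ by $0\to1\to2$ or its reverse.
This uses $\max\{k,|\Delta|\}\le j$ vacancies in all.
The two intermediate vectors now have equally many $0$'s, $1$'s and $2$'s in $Y$.
A permutation takes one to the other and matches the remaining strands as $\pi$ prescribes.
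\end{proof}

\section{Orientational symmetry breaking}\label{sec:orient}

\subsection{The oriented phases}

We first obtain a Peierls bound with no loss in the exponent.

\begin{lemma}\label{lem:peierls}
Let $\P$ be a periodic Gibbs measure and $U$ a finite set of units of total cost $E(U)$.
Then $\P(\text{all units of }U\text{ are excited})\le C^{|U|}t^{E(U)}$.
\end{lemma}

\begin{proof}
Let $n=\lfloor t^{-1/(2d)}\rfloor$.
By averaging, some translate of the grid of cubes of side $n$ cuts the edges of at most $|U|/n$ units of $U$.
Discarding these units loses a factor of at most $t^{-|U|/(2n)}\le2^{|U|}$.
Let $U_\Lambda$ be the set of remaining units in a cube $\Lambda$.

On a torus of volume $T$, the set of excited units determines the configuration up to $2^{o(T)}$ choices.
Indeed, it determines the indicator of label $i$ up to one bit on each hyperplane perpendicular to the $x_i$-axis, and the labels determine the dimers up to one bit on each line.
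There are at most $d^2T$ units, each of cost at least $1/2$.
So the configurations in which all reflected copies of $U_\Lambda$ are excited have total weight at most
\[
2^{o(T)}\,t^{E(U_\Lambda)T/n^d}\,(1+t^{1/2})^{d^2T}.
\]
The partition function is at least $1$, and $n^dt^{1/2}\le1$.
Hence $\|U_\Lambda\text{ is excited}\|_\Lambda\le e^{d^2}t^{E(U_\Lambda)}$.
Apply Proposition~\ref{prop:chess} to the at most $|U|$ cubes with $U_\Lambda\neq\emptyset$.
\end{proof}

Call a periodic Gibbs measure \textbf{$x_i$-oriented} if, almost surely, the vertices with label other than $i$ form only finite components.
The following is a form of the theorem of Heilmann--Lieb~\cite{HL79}.

\begin{proposition}[$d$ phases]\label{prop:phases}
Every periodic Gibbs measure is a convex combination of oriented ones, and an $x_1$-oriented measure exists.
\end{proposition}

\begin{proof}
Let $G$ be the set of vertices that are vacant or have a neighbor with a different label.
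Each vertex of $G$ has an excited unit within distance one.
Thinning a finite set $S$ to points at mutual distance at least $3$, we get $\P(S\subset G)\le(Ct^{1/2})^{|S|/5^d}$ from Lemma~\ref{lem:peierls}.
By the standard Peierls argument (see~\cite[Lemma~2.4]{He}), the complement of $G$ almost surely has an infinite component whose own complement has only finite components.
On this component the label is a constant $i\ge1$.

For $i=1,\dots,d$, consider the event that the vertices with label other than $i$ form only finite components.
These are disjoint, translation-invariant tail events, and one of them occurs almost surely.
Conditioning on them gives the decomposition.
For existence, decompose a limit of torus measures and permute the coordinates.
\end{proof}

\subsection{Frequency of defects in the $x_1$-phase}

\begin{lemma}\label{lem:islands}
Let $\P$ be $x_1$-oriented, and let $v_1,\dots,v_k$ be distinct vertices.
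Require each $v_i$ to be the anchor of one of the following:
(i) any island; (ii) an island that is not simple; (iii) an island of diameter at least $D_i$, where $D_i\ge20d$.
The probability that all requirements are met is at most the product of the corresponding factors $C\kappa$, $C\kappa t$ and $t^{D_i/5}$.
\end{lemma}

\begin{proof}
We assign to each island a set $U$ of excited units that meet it.
Distinct islands receive disjoint sets.
By Lemma~\ref{lem:peierls}, it then suffices to bound, for one anchor, the sum of $C^{|U|}t^{E(U)}$ over the possible sets $U$.

To an island of diameter less than $20d$, assign all its excited units.
There are boundedly many possibilities.
By Lemma~\ref{lem:energy}, they contribute at most $C\kappa$, and the non-simple ones at most $C\kappa t$.

For a larger island, consider the $m$ edges that join it to the infinite component of its complement.
The number $m$ is at least the diameter.
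These edges are connected through shared unit squares~\cite{Tim} and include the aligned edge just before the anchor, so there are at most $C^m$ choices for them.
Each of them carries an excited unit, unless it is aligned and its inner endpoint is a vacancy.
A vacancy lies on only two aligned edges.
Choosing one unit for each edge therefore gives $|U|\le m$ and $E(U)\ge m/4$, in at most $d^m$ ways.
Islands of diameter at least $D\ge20d$ thus contribute at most $\sum_{m\ge D}(Ct^{1/4})^m\le t^{D/5}\le\kappa t$.
\end{proof}

We also need to know that defects are not much rarer than this.
For a positive integer $L$, the \textbf{cell} with index $(k,y)\in\Z\times\Z^{d-1}$ is $\{(x,y):kL\le x<(k+1)L\}$.

\begin{lemma}\label{lem:quiet}
Under a periodic Gibbs measure, the probability that $n$ given cells contain no defect is at most $e^{-\kappa Ln/20}$.
\end{lemma}

\begin{proof}
Let $l=2\lceil1/\kappa\rceil$, and tile a large torus of volume $T$ by strips made of two neighboring column segments of length $l$.
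Fill each strip with aligned dimers only, or with two misaligned dimers and aligned dimers elsewhere.
In the second case, put the first misaligned dimer at an even distance from the start of the strip, and the second in a later layer at an odd distance.
This can be done in at least $l^2/8$ ways.

By the triangle inequality for the indicators of the labels, the energy is at most $4d-5$ times the number of misaligned dimers.
So the partition function is at least $(1+\kappa^2l^2/8)^{T/(2l)}\ge e^{\kappa T/20}$.
The configurations without defects have total weight $2^{o(T)}$.
Apply Proposition~\ref{prop:chess} with $\Lambda$ a cell.
\end{proof}

\section{Absence of translational symmetry breaking}\label{sec:trans}

In this section we prove Items~\ref{it:inv}, \ref{it:cov} and~\ref{it:all} of Theorem~\ref{thm:main}.
The central statement is the following.

\begin{proposition}\label{prop:unique}
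There is exactly one $x_1$-oriented Gibbs measure, and it satisfies Item~\ref{it:cov} of Theorem~\ref{thm:main} with $\ell_\perp=\beta^5\rho^{-2}$ and $\ell_\parallel=\ell_\perp/\kappa$.
\end{proposition}

We use a large integer $M\ge20d$, the constant $K=M(M+1)^d$, and a small constant $\lambda>0$.
Set
\[
L=2\Big\lfloor\frac{\lambda}{2\kappa}\Big\rfloor,\quad r=\lfloor\beta^{2/3}\rfloor,\quad N=\lfloor\beta^{3d+3}\rfloor,\quad R=\lceil\beta^5\rho^{-2}\rceil,\quad
p=\begin{cases}t^{1/2}&d\ge3,\\ t&d=2.\end{cases}
\]
First fix $M$, depending on $d$ and $\mu$, so that
\begin{equation}\label{eq:M}
R^d/\kappa\le t^{-M/100}\quad\text{for all large }\beta.
\end{equation}
The constant $\lambda$ is chosen in Lemma~\ref{lem:objects}, and $\beta$ is taken large last.
Constants written $C_M$ do not depend on $\lambda$.
Adjacency and distance between cells refer to their indices.
The cells with a common first index form a \textbf{slab}.

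\subsection{Pieces and their weights}

Let $\P,\P'$ be $x_1$-oriented.
Under a probability measure $\Q$, sample $\sigma\sim\P$ and $\sigma'\sim\P'$ independently, and toss for each cell an independent coin that shows heads with probability $p$.

A cell is \textbf{flagged} if its coin shows heads or if it contains the anchor of a finite complex atom.
The \textbf{halo} of a flagged cell $(k,y)$ consists of the cells $(k',y')$ with $|k'-k|\le1$ and $\|y'-y\|_\infty\le2r$.
A cell is \textbf{active} if it contains a defect of the pair or lies in a halo.
The \textbf{pieces} are the connected components of active cells, together with the individual inactive cells.
Every atom lies in a single piece, and no misaligned dimer leaves a piece.

Fix the flags and the active cells.
Let $X$ be a finite piece, and let $\Phi$ be its set of flagged cells.
A \textbf{filling} of $X$ is a pair of configurations on the edges meeting $X$ that is consistent with these data.
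This means that no misaligned dimer leaves $X$, and that:
\begin{itemize}
\item if $X$ is inactive, there is no defect in $X$;
\item if $X$ is active, every complex atom is anchored in $\Phi$, and every cell outside the halos contains a defect.
\end{itemize}
The weight of a filling is
\[
w=p^{|\Phi|-\phi}\prod_{\text{atoms}}(\text{weight of the atom}),
\]
where $\phi$ is the number of cells containing the anchor of a complex atom.
The DLR equations and the independence of the coins give the following product rule.
\begin{enumerate}[label=(P)]
\item\label{P} Take finitely many finite pieces.
Condition on the flags, the active cells, and $(\sigma,\sigma')$ on all edges that do not have both endpoints in the union of these pieces.
Then the fillings of the pieces, which must agree on shared legs, have law proportional to the product of their weights.
\end{enumerate}

Now also fix the values of $\xi$ on the legs of $X$, which determines $\cD$.
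Whether a pair is a filling depends only on its skeleton.
For a skeleton $\xi$ of a filling, let $F_\xi(s)$ be the total weight of the fillings with skeleton $\xi$ and leg signs $s$.
Then $F_\xi(-s)=F_\xi(s)$.

Call $\xi$ \textbf{dilute} if it has no complex atom.
In that case, by~\eqref{eq:atom},
\begin{equation}\label{eq:dilute}
F_\xi=m(\xi)\chi_{\pi(\xi)},\qquad m(\xi)=2^{o(\xi)}p^{|\Phi|}\prod_{\text{letters}}(\text{weight of the letter}),
\end{equation}
where $\pi(\xi)$ is the induced pairing and $o(\xi)$ counts the strands in $X$ that contain no leg.

A layer is busy if it contains a defect in $X$.
A \textbf{burst} is the set of defects of $X$ in a maximal run of consecutive busy layers.
A letter is \textbf{isolated} if the cells it meets contain no other defect.
Call $\xi$ \textbf{regular} if $d\ge3$ and:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $X$ has at most $N$ cells, $N$ defects and $K$ complex atoms;
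\item\label{R2} every burst has at most $K$ defects;
\item\label{R3} for every $(k,y)\in\Phi$ and every $k'$ with $|k'-k|\le1$, at least $3K^2$ isolated letters meet the cells $(k',y')$ with $\|y'-y\|_\infty\le r$.
\end{enumerate}
A skeleton is \textbf{tame} if it is dilute or regular.

\begin{proposition}[Positive pairing expansion]\label{prop:pairing}
For $\beta$ large, uniformly in $X$, $\Phi$ and the values of $\xi$ on the legs,
\[
\sum_{\xi\text{ tame}}F_\xi=\sum_\pi c_\pi\chi_\pi\qquad\text{with all }c_\pi\ge0.
\]
If $\Phi=\emptyset$, we may and do take $c_\pi$ to be the sum of $m(\xi)$ over the dilute $\xi$ with $\pi(\xi)=\pi$.
\end{proposition}

\begin{proof}
If $d=2$ or $\Phi=\emptyset$, every tame skeleton is dilute and~\eqref{eq:dilute} suffices.
Otherwise, we expand the remaining terms in pairings and dominate their coefficients by those of the dilute terms.

\emph{Step 1: a signed expansion.}
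Let $\xi$ be regular and not dilute.
Split each burst according to the connected components of its set of columns.
Every atom lies in one of the resulting parts.
Call the parts that contain a complex atom \textbf{packets}, and list them as $P_1,\dots,P_q$, where $1\le q\le K$.
Suppose that $P_i$ has $a_i\ge1$ complex atoms and $j_i$ vacancies.
Let $Y_i$ be its set of columns and $I_i$ the smallest interval of layers containing it.
The sets $I_i\times Y_i$ are disjoint and contain no further defects.
By~\ref{R2}, $I_i\times Y_i$ has bounded size and lies in the halo of a flagged cell $c_i$ that contains the anchor of a complex atom of $P_i$.

Given the signs on the legs of $I_i\times Y_i$, sum the product of the weights of the atoms of $P_i$ over the directions of the strands inside.
The resulting function is even and, by~\eqref{eq:atom}, at most $C\kappa t^{a_i}\rho^{j_i}$.
It is supported where the induced pairing is respected, and this pairing has at most $j_i$ singletons.
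Expand the function by Lemma~\ref{lem:span}.

A \textbf{diagram} $\Gamma=(\xi,\pi_1,\dots,\pi_q)$ consists of $\xi$ and, for each packet, a pairing with at most $j_i$ singletons.
Replace the strands inside $I_i\times Y_i$ by $\pi_i$ for every $i$.
This induces a pairing $\pi(\Gamma)$ of $\cD$.
Define $m(\Gamma)$ as in~\eqref{eq:dilute}, using the reconnected strands and the letters outside the packets.
Since $\phi\le\sum_ia_i$ and $p=t^{1/2}$, we obtain
\begin{equation}\label{eq:signed}
F_\xi=\sum_{\pi_1,\dots,\pi_q}\alpha(\Gamma)\chi_{\pi(\Gamma)},\qquad
|\alpha(\Gamma)|\le m(\Gamma)\prod_{i=1}^qC\kappa t^{1/2}\rho^{j_i}.
\end{equation}

\emph{Step 2: dilute skeletons that imitate a diagram.}
We attach to $\Gamma$ a family $\cR(\Gamma)$ of dilute skeletons.
Any choice left unspecified is made by a fixed rule.

(i) Regard $P_i$ as a single event on the columns $Y_i$, occurring just before the first layer of $I_i$ and assigned to the slab of that layer.
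Order simultaneous events arbitrarily.
This preserves the order of events along every column.

(ii) For each $i$, choose two isolated letters in the slab of $P_i$, each meeting a column within distance $r$ of the column of $c_i$.
Require that they avoid $\bigcup_{i'}Y_{i'}$ and that no letter be chosen twice.
This is possible by~\ref{R3}, since the two requirements exclude at most $K^2+2(K-1)$ letters.
A chosen letter is the only event on its columns in its slab, so it may be moved anywhere within the slab.
It changes the state of each of its columns by one, so such a column is free either before it or after it.
Move the two letters next to the event $P_i$, each to the side that leaves one of its columns free during $P_i$.

(iii) Apply Lemma~\ref{lem:realize}, with $Q$ the cross-section of the halo of $c_i$, to replace the event $P_i$ by a word inducing $\pi_i$.
The hypothesis $|\Delta|\le j_i$ holds because misaligned dimers conserve the total state.
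The word restores the states and strands of the columns off $Y_i$, so different replacements do not interfere.
Together with the two moved letters, it forms a word $u_i$ of length $|u_i|\le Cr$.

(iv) We now make room for these words.
Let $g=2\lfloor L/(24N)\rfloor$.
From the start of each slab, mark off as many consecutive intervals of $3g$ layers as fit.
There are between $4N$ and $5N$ of them, and at most $N$ contain a busy layer of $\xi$.
For each $i$, choose a different interval without busy layers in the slab of $P_i$.
Delete its middle $g$ layers and insert a window of $g$ new layers at the time of $P_i$, doing so on all columns of $X$ in that slab.
As $g$ is even, the remaining letters keep the parity of their layers, their order and their cells.
No two of them become adjacent.

(v) Divide the $i$th window into $|u_i|$ nearly equal intervals.
Place the letters of $u_i$ in these intervals in order, each in an interior layer of the correct parity.
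Each letter has at least $L\beta^{-C}$ possible positions.

Let $\cR(\Gamma)$ be the set of skeletons obtained from all the placements in~(v).
Each $\xi'\in\cR(\Gamma)$ is dilute, has the prescribed values on the legs, and satisfies $\pi(\xi')=\pi(\Gamma)$.
It is the skeleton of a filling, because the new letters lie in halos and the cells outside the halos keep their defects.
It has at least as many strands without legs as $\Gamma$, so
\[
m(\xi')\ge m(\Gamma)\prod_{i=1}^q\kappa^{|u_i|-2}\rho^{j_i}.
\]
Using $\kappa L\ge\lambda/2$ and $r\log\beta=o(\beta^{3/4})$, we get
\begin{equation}\label{eq:gain}
\sum_{\xi'\in\cR(\Gamma)}m(\xi')\ge m(\Gamma)\prod_{i=1}^qL^2\rho^{j_i}e^{-\beta^{3/4}}.
\end{equation}

\emph{Step 3: multiplicity.}
A diagram with $q$ packets can be recovered from any $\xi'\in\cR(\Gamma)$ once we are given, for each $i$:
\begin{itemize}
\item the position of the window (at most $NL$ choices);
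\item the interval from which layers were deleted (at most $5N$ choices);
\item the type and original position of the two moved letters (at most $(CNL)^2$ choices);
\item the set $Y_i$, the length of $I_i$, the values of $\xi$ on the edges meeting $I_i\times Y_i$, and $\pi_i$ (at most $CN$ choices).
\end{itemize}
Indeed, we erase the letters in the windows, undo~(iv), and restore the packets and the moved letters.
So $\xi'$ belongs to $\cR(\Gamma)$ for at most $(\beta^CL^3)^q$ diagrams with $q$ packets.
Combining this with~\eqref{eq:signed}, \eqref{eq:gain} and $\kappa L\le1$, we find for every $\pi$ that
\[
\sum_{\Gamma:\,\pi(\Gamma)=\pi}|\alpha(\Gamma)|
\le\sum_{q\ge1}\big(\beta^Ce^{\beta^{3/4}}t^{1/2}\big)^q\sum_{\substack{\xi'\text{ dilute}\\ \pi(\xi')=\pi}}m(\xi').
\]
The sum over $q$ is less than $1$ for large $\beta$.
Hence the total coefficient of $\chi_\pi$ is nonnegative.
\end{proof}

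\subsection{Cluster swapping}

We extend $\Q$ by giving each piece $X$, conditionally independently, a partition $\Pi_X$ of its legs with $\xi=1$.
If $X$ is finite and its skeleton is tame, let $\Pi_X=\pi$ with probability
\[
\frac{c_\pi\chi_\pi(s)}{\sum_{\pi'}c_{\pi'}\chi_{\pi'}(s)},
\]
where $s$ is its vector of leg signs.
Otherwise, let $\Pi_X$ have a single block.

Each leg belongs to two pieces.
A \textbf{cluster} is a class of the equivalence relation on legs that is generated by all the blocks.
A piece \textbf{touches} a set of edges $A$ if it contains an endpoint of an edge of $A$.
The \emph{clusters of $A$} are those containing a leg of a piece that touches $A$.
Let $\cS(A)$ be the union of the pieces that touch $A$ or have a leg in a cluster of $A$.
Note that $\cS(A)=\bigcup_{e\in A}\cS(\{e\})$.

\begin{proposition}[Cluster swapping]\label{prop:swap}
Suppose that $\cS(\{e\})$ is almost surely finite for every edge $e$.
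Then $\P=\P'$, and for $f,g,A,B$ as in Theorem~\ref{thm:main},
\[
|\Cov_\P(f,g)|\le2\,\Q(\cS(A)\text{ touches }B).
\]
\end{proposition}

\begin{proof}
The set $\cS(A)$ takes countably many values.
It is determined by the flags, the active cells, the values of $\xi$ on all legs, and the partitions.
Condition on these data, on which pieces have tame skeletons, and on $(\sigma,\sigma')$ on the edges that do not have both endpoints in $\cS(A)$.
Use~\ref{P}, and sum out the interiors of the pieces of $\cS(A)$ that do not touch $A$.

Such a piece contributes the factor $c_{\Pi_X}\chi_{\Pi_X}(s)$ if it is tame, by Proposition~\ref{prop:pairing}.
If it is not tame, it contributes $\sum_{\xi\text{ not tame}}F_\xi(s)$.
In both cases, the factor is unchanged when the signs in any union of blocks are reversed.
A piece touching $A$ contributes the weight of its filling times the probability of its partition.
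This factor is unchanged when $\sigma$ and $\sigma'$ are exchanged on the whole filling.

Now reverse all legs in the clusters of $A$, and exchange $\sigma$ and $\sigma'$ on every piece that touches $A$.
The reversed legs have both endpoints in $\cS(A)$, so this is an involution that preserves the conditional law.
It exchanges $\sigma|_A$ and $\sigma'|_A$.
Thus $f(\sigma)-f(\sigma')$ has conditional mean zero, which gives $\P=\P'$.
If $\cS(A)$ does not touch $B$, then $g(\sigma)$ is fixed by the conditioning.
Since $\Cov_\P(f,g)$ is the expectation of $(f(\sigma)-f(\sigma'))g(\sigma)$, the bound follows.
\end{proof}

\subsection{Finiteness of the clusters}

\begin{proposition}\label{prop:decay}
For every edge $e$ and every $n\ge0$, the probability that $\cS(\{e\})$ contains a cell at distance at least $n$ from a cell touching $e$ is at most $Ce^{-n/R}$.
\end{proposition}

\subsubsection{Bad boxes}

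For $z\in\Z^d$, the \textbf{box} $B_z$ consists of the cells with index in $Rz+[0,R)^d$.
Let $B_z^k$ be the union of the boxes $B_{z'}$ with $\|z'-z\|_\infty\le k$.
Below, an island means an island of $\sigma$ or of $\sigma'$.
Two islands are \textbf{close} if the cells of their anchors are within distance $3M$.
We define three ways in which a box can be bad.

First, $z$ is \textbf{shaded} if an island of diameter greater than $M$ meets $B^3_z$.

Second, $z$ is \textbf{irregular} if it is not shaded and $B_z^2$ contains one of the following:
\begin{enumerate}[label=(\alph*)]
\item\label{a} the anchors of $\lceil\beta^2\rceil$ islands that form a connected family under closeness;
\item\label{b} for $d=2$, a flagged cell; for $d\ge3$, a cube of cells of side at most $3\beta^3$ in which the heads and the anchors of complex atoms together number more than $M$;
\item\label{c} for $d\ge3$, a cube of vertices of side at most $3\beta^3$ that meets more than $M$ islands;
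\item\label{d} for $d\ge3$, a set of cells $Q=\{(k,y'):\|y'-y\|_\infty\le r\}$ that meets fewer than $3K^2$ isolated letters.
\end{enumerate}

For the third way, call a cell \textbf{lonely} if its index has even coordinate sum and its $2d$ neighbors are inactive.
A lonely cell is unflagged and is a piece by itself.
A \textbf{thread} is a sequence of distinct legs in which any two consecutive legs form a block of some $\Pi_X$.
We say that $z$ is \textbf{traversed} if a thread in $B_z^1$ passes through at least $\nu=\lfloor R/(20\beta^3)\rfloor$ lonely cells.

\begin{lemma}\label{lem:good}
Suppose that $z$ is neither shaded nor irregular.
Join two active cells if they are within distance $5$.
Then every resulting component that meets $B_z^1$ has diameter at most $\beta^3$, and every piece that meets $B_z^1$ has a tame skeleton.
\end{lemma}

\begin{proof}
Take a path of active cells, with steps of length at most $5$, that starts in $B_z^1$.
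Suppose that it reaches distance $\beta^3/2$, and stop it when it first does so.
Since~\ref{b} does not occur, it meets at most $M$ halos, each of diameter at most $4r$.
Outside the halos, consecutive cells meet equal or close islands.
Since~\ref{a} does not occur, each stretch outside the halos has diameter at most $C\beta^2$.
Passing to the last visit to each halo, we see that the path covers distance at most $C\beta^2$, a contradiction.

Let $X$ be a piece meeting $B_z^1$.
If $d=2$, it has no flag and is dilute.
Let $d\ge3$.
Then $X$ has at most $(\beta^3+1)^d$ cells, each meeting at most $\beta^2$ islands, and it has at most $M$ complex atoms.
This gives~\ref{R1}.
If a burst contained more than $M$ islands, the $M+1$ earliest of them would start within $(M+1)^2$ consecutive layers, and~\ref{c} would occur.
Each island has at most $(M+1)^d$ vertices, so~\ref{R2} holds.
Finally,~\ref{R3} holds because~\ref{d} does not occur.
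\end{proof}

An \textbf{object} is a pair $(z,D)$ with $D=1$ or $D>M$.
The object $(z,1)$ is present if $z$ is irregular or traversed.
For $D>M$, the object $(z,D)$ is present if an island of diameter $D$ is anchored in $B_z$.

\begin{lemma}\label{lem:objects}
If $\lambda$ is small enough, then for every $\eta>0$ and all large $\beta$, distinct objects $(z_1,D_1),\dots,(z_k,D_k)$ are all present with probability at most $\prod_i\eta^{D_i}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:islands} and~\eqref{eq:M}, the objects with $D_i>M$ are all present with probability at most $\prod_i2R^dLt^{D_i/5}\le\prod_it^{D_i/10}$.

For the objects with $D_i=1$, we go through the finitely many causes.
For each cause, we show that it occurs at $k$ boxes with disjoint sets $B_z^3$ with probability at most $\eta_0^k$, where $\eta_0\to0$ as $\beta\to\infty$.
The lemma then follows from a union bound over the causes and H\"older's inequality over the causes and the classes of $z$ modulo $7$.

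Most causes are witnessed by a list of heads and of anchors of islands in $B_z^3$, and these islands have diameter at most $M$.
Give a head the price $p$, an anchor the price $C\kappa$, and an anchor of a non-simple island the price $C\kappa t$.
By Lemma~\ref{lem:islands} and independence, disjoint lists are all present with probability at most the product of all their prices.
So it is enough to bound the total price of the possible witnesses for one box.

\emph{Cause~\ref{a}.}
The anchors in one cell have total price at most $C_M\lambda$.
Encoding a connected family by a rooted spanning tree gives total price at most $(5R)^d(C_M\lambda)^{\beta^2}$.
This tends to $0$ if $C_M\lambda\le1/e$, because $\log R=O(\beta)$.

\emph{Cause~\ref{b}.}
The anchor of a complex atom is the anchor of an island.
Either this island is not simple, or it meets or is adjacent to another island of the atom.
These witnesses are disjoint for distinct atoms, and their total price per cell is at most $CL(\kappa t+\kappa^2)\le Ct$.
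For $d\ge3$, the total price is at most $(5R)^d(\beta^Ct^{1/2})^{M+1}$, which tends to $0$ by~\eqref{eq:M}.
For $d=2$, it is at most
\[
CR^2t\le C\beta^{10}t^{5-2\mu},
\]
which tends to $0$ because $\mu<5/2$.

\emph{Cause~\ref{c}.}
The total price is at most $(5R)^dL(\beta^C\kappa)^{M+1}$, which tends to $0$ by~\eqref{eq:M}.

\emph{Cause~\ref{d}.}
Fix $Q$, for which there are at most $(5R)^d$ choices, and let $n=|Q|$.
Since $d\ge3$, we have $n\ge\beta^{4/3}$.
An \emph{obstacle} is a non-simple island meeting $Q$, or a pair of close islands one of which meets $Q$.
The obstacles have total price at most $C_M\lambda^2n$.
Let $l=\lceil\lambda^{3/2}n\rceil$.
For small $\lambda$, the families of $l$ obstacles with no island in common have total price at most $(C_M\lambda^2n)^l/l!\le e^{-l}$.

If no such family is present, take a maximal family of obstacles with no island in common.
Every island meeting $Q$ belongs to this family, is close to one of its islands, or is an isolated letter.
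So, if~\ref{d} occurs at $Q$, at most $C_Ml$ cells of $Q$ contain a defect.
By Lemma~\ref{lem:quiet} applied to $\sigma$, this has probability at most
\[
\sum_{i\le C_Ml}\binom ni\,e^{-\lambda(n-C_Ml)/40}\le e^{-\lambda n/100}
\]
for small $\lambda$, because $\lambda^{3/2}\log(1/\lambda)=o(\lambda)$.
The same lemma gives the product of these bounds for disjoint sets $Q$.
We count the two alternatives as separate causes.
Each contributes at most $(5R)^de^{-c\beta^{4/3}}$ per box, which tends to $0$.

\emph{Traversed boxes.}
Consider the lonely cells in the sets $B_z^1$ in question.
Condition on the flags, on which cells are lonely, on $(\sigma,\sigma')$ on all edges not inside one of these cells, and on the partitions of all other pieces.
Lonely cells are pairwise nonadjacent, so their interiors are now independent.
Each interior is a sequence of vacancy letters, with probability proportional to its weight.

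The two legs of a lonely cell form a block only if the cell has no defect.
Whenever the values on the legs allow the interior without defects, they also allow at least $L^2/10$ interiors with two nonadjacent vacancies of $\sigma$.
So the legs form a block with conditional probability at most $(1+\eps^2L^2/10)^{-1}\le e^{-c\rho^2}$.

Given a first lonely cell and a direction, the conditioning determines the only route that a thread can take.
Hence each box is traversed with conditional probability at most
\[
2(3R)^de^{-c\rho^2\nu}\le2(3R)^de^{-c\beta^2},
\]
which tends to $0$.
These events are conditionally independent for disjoint sets $B_z^1$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:decay}}

We may assume that $n\ge10R$.
On the event in question, take a shortest sequence of legs that starts at a piece touching $e$, ends at the piece containing the distant cell, and has any two consecutive legs in a common block.
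The sequence is empty if these two pieces coincide.
Join the legs by paths of cells within the successive pieces.
This gives a nearest-neighbor path of cells that starts at a cell touching $e$ and reaches distance at least $n-1$.

We claim that every box $B_z$ visited by this path is shaded, irregular or traversed.
Suppose that $z$ is neither shaded nor irregular.
The path leaves $B_z^1$ in at least one direction.
Follow it from $B_z$ until it reaches distance $R-2\beta^3$ from $B_z$.
By Lemma~\ref{lem:good}, the pieces along this portion lie in $B_z^1$ and are tame.
Their blocks have at most two elements, so the legs along this portion form a thread.

By the same lemma, every stretch of this portion with diameter more than $\beta^3+4$ contains a cell with no active cell within distance $2$.
The thread runs through this cell along its column and continues through the next cell.
One of these two cells is lonely.
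Applying this in disjoint shells of width $4\beta^3$ around $B_z$ gives at least $\nu$ lonely cells, which proves the claim.

We thus have a nearest-neighbor path of boxes, from a box $z_0$ to distance at least $n/R-2$, each of which lies within distance $4D$ of $z$ for some present object $(z,D)$.
Choose such an object for the first box, go to the last box of the path within its range, and repeat from the next box.
This produces distinct present objects $(z_1,D_1),\dots,(z_k,D_k)$ with
\[
\|z_1-z_0\|_\infty\le4D_1,\qquad \|z_{i+1}-z_i\|_\infty\le4D_i+4D_{i+1}+1,\qquad 9\sum_iD_i\ge n/R-2.
\]
There are at most two choices of $z_0$.
Given the $D_i$, there are at most $\prod_i(CD_i)^{2d}$ choices of the $z_i$.
By Lemma~\ref{lem:objects}, the probability is at most
\[
2e^{2-n/R}\sum_{k\ge1}\Big(\sum_{D\ge1}(CD)^{2d}e^{9D}\eta^D\Big)^k\le Ce^{-n/R}
\]
once $\eta$ is small. \qed

\subsection{Deduction of Proposition~\ref{prop:unique} and its consequences}

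An $x_1$-oriented measure exists by Proposition~\ref{prop:phases}.
By Propositions~\ref{prop:decay} and~\ref{prop:swap}, any two such measures coincide; call this measure $\P_{x_1}$.
Cells touching two edges $u$ and $v$ are at distance at least
\[
\frac1d\Big(\frac{|u_1-v_1|}{L}+\sum_{i\ge2}|u_i-v_i|\Big)-2.
\]
Moreover, $R\le2\ell_\perp$ and $RL\le2\ell_\parallel$.
The same two propositions and a union bound over $u\in A$ now give Item~\ref{it:cov}, which proves Proposition~\ref{prop:unique}.

Every translate of $\P_{x_1}$ is $x_1$-oriented, so $\P_{x_1}$ is $\Z^d$-invariant.
If $g$ is the indicator of a tail event, then $B$ may be taken to be the complement of any finite set.
Item~\ref{it:cov} then shows that $g$ is uncorrelated with every local function.
So the tail is trivial and $\P_{x_1}$ is extremal, which is Item~\ref{it:inv}.
By symmetry, $\P_{x_i}$ is the only $x_i$-oriented measure, and Item~\ref{it:all} follows from Proposition~\ref{prop:phases}.

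\section{Microscopic characterization of nematic order}\label{sec:micro}

The following estimate gives Item~\ref{it:dens} and the last assertion of Theorem~\ref{thm:main}, and so completes its proof.

\begin{proposition}
Let $\theta$ be the $\P_{x_1}$-probability that the origin is a defect.
Then $c\kappa\le\theta\le C\kappa$.
An aligned edge is occupied with probability $(1-\theta)/2$, and a misaligned edge with probability at most $\theta$.
\end{proposition}

\begin{proof}
If the origin lies in an island of diameter $D$, the anchor of that island is within distance $D$ of it.
By Lemma~\ref{lem:islands},
\[
\theta\le C\kappa+\sum_{D\ge20d}(2D+1)^dt^{D/5}\le C\kappa .
\]
By Lemma~\ref{lem:quiet} and translation invariance, $L\theta\ge1-e^{-\kappa L/20}\ge c$, so $\theta\ge c\kappa$.
The origin fails to be a defect exactly when one of its two aligned edges is occupied, and these two events are disjoint and equally likely.
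Finally, both endpoints of an occupied misaligned edge are defects.
\end{proof}

\end{document}
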